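# Efficient Nonparametric Inference for Edges in X-ray Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** An image $u+J1_D$ with unknown region $D$, background $u$ and contrast $J$ is observed through the attenuated geodesic X-ray transform of a simple $d$-dimensional manifold, in white noise of level $\varepsilon$. We determine how accurately the volume of $D$, or the integral of any smooth function over $D$, can be estimated. The optimal rate is $\varepsilon/\sqrt{\log(1/\varepsilon)}$, faster than the parametric one. At this rate the model is locally asymptotically normal, with an explicit Cramér–Rao bound $V$. The bound is not attainable: for edges of Hölder smoothness $s$ and intensities of smoothness $\alpha$, the exact local minimax variance is $V/\kappa$, where $\kappa=\frac{2s}{2s+d-1}-\frac1{\alpha+1}<1$. For Gaussian priors we prove a Bernstein–von Mises theorem in which the limiting variance depends on the smoothness of the prior. Credible intervals have the correct frequentist coverage at images typical of the prior, but their coverage can collapse at other images of the same regularity.

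## 1. Introduction

Tomography recovers a function $f$ from its integrals along rays. On a compact Riemannian manifold $M$ with boundary, and with attenuation $a$, these integrals are
$$I_af(x,v)=\int_0^{t_+(x,v)}f(\gamma_{x,v}(t))\,e^{\int_0^ta(\gamma_{x,v}(t'))dt'}\,dt,$$
where $\gamma_{x,v}$ is the geodesic entering $M$ at $x$ in direction $v$ and $t_+$ is its exit time. The Radon transform of CT and the attenuated transform of SPECT are special cases. A standard model for noisy measurements is
$$Y=I_af+\varepsilon\mathbb W,\tag{1.1}$$
with $\mathbb W$ a Gaussian white noise.

Monard, Nickl and Paternain [17] solved the inference problem in (1.1) for smooth averages $\langle f,\psi\rangle$ of a continuous image. The rate is $\varepsilon$, the Cramér–Rao bound is attained, and the posterior is asymptotically normal with a variance that does not depend on the Gaussian prior. Later work carried such results to other linear, nonlinear and semiparametric inverse problems [9, 18, 16].

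Real images have edges, as does the Shepp–Logan phantom in the simulations of [17]. Often the edge is the reason for the scan: one wants the size of a tumour or a cavity, with an error bar. Convergence rates for recovering such images are studied in [14, 4, 11], and edge detection in [1]. Priors on shapes are used computationally in [2]. For direct observations, posterior contraction is treated in [15], and limit theorems for support boundaries in [19]. We know of no efficiency bound or Bernstein–von Mises theorem for a nonparametric edge in tomography.

This paper provides both, for the functionals $\int_D\psi$ of an image $u+J1_D$. All three conclusions of the smooth theory change. The rate is faster than $\varepsilon$, the Cramér–Rao bound is not attained, and the prior is not forgotten.

The reason is that $I_a$ smooths by exactly half a derivative. Moving an edge adds a surface measure to the image, and a surface measure just fails to lie in $H^{-1/2}$. Every octave of spatial scales therefore carries the same information about the position of the edge. In a parametric model all scales between $\varepsilon$ and $1$ can be used. In a nonparametric model, scales finer than some $\eta$ are blurred by ripples of the edge that are too small to be located. Scales coarser than some $b$ can be imitated by the background. The usable information is proportional to $\log(b/\eta)$, and both $b$ and $\eta$ are powers of $\varepsilon$.

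Two devices make this count exact. The upper bound uses a test function that is constant across the tube in which the edge is known to lie, so that the nonlinear problem becomes linear there. The lower bound shows that, once small independent ripples are averaged out, moving the edge amounts to translating the data by a deterministic vector.

Logarithmic gains of this kind are classical in "almost smooth" parametric models [22, 13], and a logarithm also appears in the lower bound of Candès and Donoho [4]. The closest nonparametric analogue we know is Wicksell's problem [12, 8]. There a linear functional is estimated with a logarithmic *loss*, and the constant depends on smoothness. Ritov and Bickel [20] showed that information bounds need not be attainable. Correcting a pilot boundary by sample splitting goes back to [14], cellwise Hellinger bounds for mixtures to [3], and we use Bickel's proof of the convolution theorem.

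Section 2 states the results. The statistical proofs are in Section 3 and the analytic ones in Section 4.

## 2. Main results

Throughout, $m=d-1\ge1$ and
$$L=\log(1/\varepsilon),\qquad \sigma=\varepsilon/\sqrt L .$$

### 2.1. Geodesic X-ray transforms and the information in an edge

Let $(M,g)$ be simple, that is, non-trapping, with strictly convex boundary and no conjugate points. Let $a\in C^\infty(M)$. The noise in (1.1) is white in $L^2_\mu(\partial_+SM)$, the space of functions on inward unit vectors at $\partial M$ with the Santaló measure, as in [17]. Its norm is written $\|\cdot\|$. We do not assume that $I_a$ is injective.

Fix a closed hypersurface $\Sigma$ bounding a domain $D_0$ in the interior of $M$. Fix a collar $U\cong\Sigma\times(-3,3)$ with coordinates $(y,r)$ in which $D_0\cap U=\{r<0\}$ and the volume is $dy\,dr$, for a smooth measure $dy$ on $\Sigma$. Every such $\Sigma$ has a collar of this kind. Put $K=\Sigma\times[-2,2]$. A function $\theta:\Sigma\to(-2,2)$ defines the region
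$$D_\theta=(D_0\setminus U)\cup\{r<\theta(y)\},$$
with edge $\Gamma_\theta$. For a function $F$ on $M$ write $F_\theta(y)=F(y,\theta(y))$.

An *image* is a triple $f=(\theta,u,J)$ with $J>0$, which we also regard as the function $f=u+J1_{D_\theta}$. The law of the data is $P_f$. For a fixed $\psi\in C^\infty(M)$, the parameter of interest and its derivative are
$$\Psi=\Psi(\theta)=\int_{D_\theta}\psi,\qquad \dot\Psi_fh=\int_\Sigma\psi_\theta h\,dy .$$

Let $w_a(x,v)=\exp\int_{-t_+(x,-v)}^0a(\gamma_{x,v}(t))dt$ be the attenuation weight. For $x\in\Gamma_\theta$ set
$$\omega(x)=\int_{S_x\Gamma_\theta}w_a(x,v)^2\,dv ,$$
an integral over the unit vectors tangent to the edge (a sum of two terms if $d=2$). With $\nu_\theta=dr-d\theta$ and $\iota_\theta=2\omega/|\nu_\theta|_g$, define
$$\mathcal I_f(h)=\int_\Sigma h^2J_\theta^2\,\iota_\theta\,dy,\qquad V(f)=\sup_h\frac{(\dot\Psi_fh)^2}{\mathcal I_f(h)}=\int_\Sigma\frac{\psi_\theta^2}{J_\theta^2\iota_\theta}\,dy=\int_{\Gamma_\theta}\frac{\psi^2}{2J^2\omega}\,dS.\tag{2.1}$$

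We use two families of functions attached to an edge. Let $\chi_0$ be a smooth probability density supported in $[-1,1]$. Let $\chi\in C_c^\infty(-3,3)$ be even and equal to $1$ on $[-1,1]$. For an amplitude $A:\Sigma\to\mathbb R$ put
$$e_\tau[A]=\frac{A(y)}\tau\chi_0\Big(\frac{r-\theta(y)}\tau\Big),\qquad \phi[\theta,A]=A(y)\Lambda(r-\theta(y)),$$
$$\Lambda(t)=\frac1{\log(b/\eta)}\int_\eta^b\chi(t/\tau)\frac{d\tau}\tau .$$
Thus $e_\tau$ is a surface measure smeared to width $\tau$, and $\Lambda=1$ on $[-\eta,\eta]$. For $F$ supported in $K$ let
$$\|F\|_*^2=\int_\Sigma\|F(y,\cdot)\|^2_{H^{-1/2}(\mathbb R)}\,dy .$$

**Theorem 2.1.**

a) *There are linear operators $Q$ and $R$, with $R:L^1(M)\to C^n(K)$ bounded for every $n$, such that for $F\in L^2(M)$ and $\phi\in H^1$ supported in $K$,*
$$\langle I_aF,I_aQ\phi\rangle=\langle F+RF,\phi\rangle,\qquad\|I_aQ\phi\|\lesssim\|\phi\|_{H^{1/2}} .$$

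b) *For $F\in L^2$ supported in $K$, $\ \|I_aF\|\lesssim\|F\|_{H^{-1/2}}\lesssim\|F\|_*$.*

c) *Let $s>1$. As $b\to0$ and $b/\eta\to\infty$,*
$$\frac{\|I_a(e_\eta[A]-e_b[A])\|^2}{\log(b/\eta)}\to\int_\Sigma A^2\iota_\theta\,dy,\qquad \log(b/\eta)\,\|I_aQ\phi[\theta,A]\|^2\to\int_\Sigma\frac{A^2}{\iota_\theta}\,dy .$$
*The convergence is uniform over $\theta$ bounded in $C^s$ with $|\theta|\le1$, and $A$ bounded in the Lipschitz norm.*

d) *Let $\theta$ be as in c), $J\in C^1$, $h\in C^\infty(\Sigma)$ and $f_h=(\theta+\sigma h,u,J)$. Under $P_f$,*
$$\log\frac{dP_{f_h}}{dP_f}=\mathbb W(w_h)-\tfrac12\mathcal I_f(h)+o_P(1),$$
*where $w_h$ is linear in $h$ and $\|w_h\|^2\to\mathcal I_f(h)$.*

By d) and (2.1), $V(f)$ is the Cramér–Rao bound at rate $\sigma$ given by the hardest of these submodels, in the sense of [21, Chapter 25].

### 2.2. The efficiency bound

**Condition 2.2.** $s>\max\{1,(d-1)/2\}$ and $\alpha>(d+1)/2$.

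Let $\mathcal F=\mathcal F(s,\alpha,B)$ consist of the images with
$$|\theta|\le1,\qquad J\ge1/B,\qquad\|\theta\|_{C^s},\ \|u\|_{C^\alpha},\ \|J\|_{C^\alpha}\le B.$$
Put
$$\kappa_0=\frac{2s}{2s+d-1},\qquad\kappa=\kappa_0-\frac1{\alpha+1},\qquad\kappa_\Pi=\kappa_0-\frac2{2\alpha+d+1}.$$
Under Condition 2.2, $\kappa_0>1/2$ and $0<\kappa<\kappa_\Pi<1$. Estimators may be randomised, and $d_{BL}$ denotes the bounded Lipschitz metric.

**Theorem 2.3.** *Assume Condition 2.2.*

a) *There are estimators $\hat\Psi$ and $\hat f$ such that, uniformly in $f\in\mathcal F$,*
$$d_{BL}\Big(\mathcal L_f\Big(\frac{\hat\Psi-\Psi}\sigma\Big),\mathcal N\Big(0,\frac{V(f)}\kappa\Big)\Big)\to0,\qquad \frac{E_f(\hat\Psi-\Psi)^2}{\sigma^2}\to\frac{V(f)}\kappa ,$$
*and $V(\hat f)\to V(f)$ in probability.*

b) *Let $f_0$ be an image with $\|\theta_0\|_\infty<1$, and let $\mathcal O$ be any neighbourhood of $f_0$ in $C^s\times C^\alpha\times C^\alpha$. Let $\ell\ge0$ be a lower semicontinuous nondecreasing function of $|x|$. Then*
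$$\liminf_{\varepsilon\to0}\ \inf_{\hat\Psi}\ \sup_{f\in\mathcal O}E_f\,\ell\Big(\frac{\hat\Psi-\Psi}\sigma\Big)\ge\int\ell\,d\mathcal N\Big(0,\frac{V(f_0)}\kappa\Big).$$

For example, take the planar Radon transform and $s=\alpha=2$, the smoothness considered in [4]. The local minimax risk for the area of $D$ is then asymptotically
$$\frac{15}7\cdot\frac{\varepsilon^2}{\log(1/\varepsilon)}\int_{\partial D}\frac{dS}{4J^2},$$
which is $15/7$ times the Cramér–Rao bound.

### 2.3. Asymptotic normality of the posterior distribution

**Condition 2.4.** The numbers $s,\alpha$ satisfy Condition 2.2. Under the prior $\Pi$, the components $\theta,u,J$ are independent, and:

- $\theta$ is a centred Gaussian field with reproducing kernel Hilbert space (RKHS) $H^{s+m/2}(\Sigma)$, conditioned on $\|\theta\|_\infty<1$;
- $u$ is a centred Gaussian field with RKHS $H^{\alpha+d/2}(M)$;
- $J$ has any distribution on the positive functions in $C^\infty(M)$.

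The RKHS norms need only be equivalent to the Sobolev norms, so Matérn priors are included. Almost surely $\theta\in C^{s'}$ and $u\in C^{\alpha'}$ for all $s'<s$ and $\alpha'<\alpha$. See [10] for the facts about Gaussian measures used below.

Let $\mathbb P$ be the joint law of a true image $f\sim\Pi$ and the data $Y\sim P_f$. Let $\bar\Psi$ be a posterior median of $\Psi$. For $0<\gamma<1$, let $C_\varepsilon$ be the interval between the posterior quantiles of $\Psi$ of orders $\gamma/2$ and $1-\gamma/2$.

**Theorem 2.5.** *Assume Condition 2.4. In $\mathbb P$-probability,*
$$d_{BL}\Big(\mathcal L\Big(\frac{\Psi-\bar\Psi}\sigma\,\Big|\,Y\Big),\ \mathcal N\Big(0,\frac{V(f)}{\kappa_\Pi}\Big)\Big)\to0 .$$
*The sampling distribution agrees with the posterior: in $\Pi$-probability,*
$$d_{BL}\Big(\mathcal L_f\Big(\frac{\bar\Psi-\Psi}\sigma\Big),\ \mathcal N\Big(0,\frac{V(f)}{\kappa_\Pi}\Big)\Big)\to0 .$$
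*If $V>0$ almost surely, the coverage $P_f(\Psi\in C_\varepsilon)$ tends to $1-\gamma$ in $\Pi$-probability.*

These assertions hold outside sets of true images whose prior mass tends to zero. That is weaker than in [17], where every sufficiently regular truth is covered. The next result shows that they cannot hold for all images as regular as the draws from the prior.

**Theorem 2.6.** *Assume Condition 2.4 and $\psi>0$. For $\Pi$-almost every $(\theta,u,J)$ there is $u'\in C^\alpha(M)$, of arbitrarily small norm, such that*
$$\liminf_{\varepsilon\to0}P_{(\theta,u+u',J)}(\Psi\in C_\varepsilon)=0 .$$

**Remark 2.7** (Confidence intervals). Let $\psi>0$ and let $z_\gamma$ be the standard normal quantile of order $1-\gamma/2$. By Theorem 2.3, the interval $\hat\Psi\pm z_\gamma\sigma(V(\hat f)/\kappa)^{1/2}$ has asymptotic level $1-\gamma$ uniformly over $\mathcal F$. The credible interval is shorter by the factor $(\kappa/\kappa_\Pi)^{1/2}$. The Gaussian prior regards a background that oscillates in step with the edge as very unlikely, whereas a Hölder ball contains such backgrounds.

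**Remark 2.8** (Extensions). The only property of $I_a$ we use is that $I_a^*I_a$ is an elliptic pseudodifferential operator of order $-1$ with even principal symbol and a kernel smooth off the diagonal. We do not know whether Theorem 2.5 holds at every fixed image that is much smoother than the prior.

## 3. Proofs for Sections 2.2 and 2.3

From now on $\chi$ is chosen so that, in addition,
$$\int_0^\infty t^n\chi(t)\,dt=0\quad\text{for all integers }0\le n\le\alpha+d.\tag{3.1}$$

### 3.1. Proof of Theorem 2.3a

**Lemma 3.1.** *There is a set $\mathcal D$ of at most $\varepsilon^{-C}$ smooth functions supported in $K$ with the following property, for small $\varepsilon$. If $f,f'\in\mathcal F$ and $|\langle f-f',\phi\rangle|\le L^3\varepsilon\|\phi\|_{H^{1/2}}$ for all $\phi\in\mathcal D$, then*
$$\|\theta-\theta'\|_\infty\le\bar\eta:=L^3\varepsilon^{\kappa_0},\qquad\|J_\theta-J'_\theta\|_\infty\lesssim(L^3\varepsilon)^{2\alpha/(2\alpha+d+1)} .$$

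*Proof.* We work in a finite atlas of $\Sigma$. Suppose $\Delta=\|\theta-\theta'\|_\infty\ge\varepsilon$ is attained at $y_0$. By interpolation, $\|\theta-\theta'\|_{C^1}\lesssim\Delta^{1-1/s}$. Put $\tau=c_1\Delta$ and $\rho=c_2\tau^{1/s}$, with small constants $c_1,c_2$. On the ball $B(y_0,\rho)$ we have $|\theta-\theta'|\ge\Delta/2$ and $|\theta-P|\le\tau/4$, where $P$ is the Taylor polynomial of $\theta$ at $y_0$. Take
$$\phi=\beta\big((y-y_0)/\rho\big)\,\chi_1\big((r-P(y))/\tau\big).$$
Here $\beta\ge0$ is a bump in the unit ball, and $\chi_1\ne0$ is smooth, odd, supported in $\frac12\le|t|\le1$, and nonnegative for $t<0$.

The functions $f'$ and $u$ are Lipschitz on each segment $|r-P(y)|\le\tau$, so their pairings with $\phi$ are $O(\tau^2\rho^m)$. Exactly the lower half of the support of $\phi$ lies in $D_\theta$, so $\langle J1_{D_\theta},\phi\rangle\gtrsim\tau\rho^m$. Also $\|\phi\|^2_{H^{1/2}}\lesssim\|\phi\|_{L^2}\|\phi\|_{H^1}\lesssim\rho^m$. If $c_1$ is small, the hypothesis gives $\Delta^{1+m/2s}\lesssim L^3\varepsilon$, and the first bound follows. The argument is unaffected if $y_0$, $\tau$ and the coefficients of $P$ are rounded to a grid of mesh $\varepsilon^2$, so polynomially many $\phi$ suffice.

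For the second bound let $\rho=(L^3\varepsilon)^{2/(2\alpha+d+1)}$, which is much larger than $\bar\eta$. Choose a smooth kernel with integral one and vanishing moments of orders $1,\dots,\lceil\alpha\rceil$, supported in a unit ball far out on the $r$-axis. Rescale it by $\pm\rho$ about a grid point $x$ within $\varepsilon$ of $\Gamma_\theta$, and divide by the volume density. One of the two resulting functions is supported outside both regions and the other inside both. Their $H^{1/2}$ norms are $O(\rho^{-(d+1)/2})$. Hence $u-u'$ and $(u+J)-(u'+J')$ are both $O(\rho^\alpha+L^3\varepsilon\rho^{-(d+1)/2})=O(\rho^\alpha)$ at $x$. ∎

**The estimator.** Let $\mathbb W'$ be an independent white noise. Then
$$Y_1=Y+\varepsilon L\mathbb W',\qquad Y_2=Y-\varepsilon\mathbb W'/L$$
are independent observations with noise levels $\varepsilon(1+L^{\pm2})^{1/2}$. Let $\hat f=(\hat\theta,\hat u,\hat J)$ be the first element of a fixed $L^2$-dense sequence in $\mathcal F$ such that
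$$|\langle Y_1-I_a\hat f,I_aQ\phi\rangle|\le2L^2\varepsilon\|\phi\|_{H^{1/2}}\quad\text{for all }\phi\in\mathcal D.$$
If there is none, take a fixed element of $\mathcal F$.

On $K$, the function $f+Rf$ is an image with the same $\theta$ and $J$ as $f$, in a class $\mathcal F(s,\alpha,B')$. We take $\mathcal D$ from Lemma 3.1 for that class. By Theorem 2.1a and the Gaussian tail bound, the true image satisfies the displayed inequalities with $L^2$ in place of $2L^2$, except with probability $\varepsilon^{-C}e^{-cL^2}$. Off this exceptional event, the conclusions of Lemma 3.1 hold for $f$ and $\hat f$. Set $A=\psi_\theta/J_\theta$ and $\hat A=\psi_{\hat\theta}/\hat J_{\hat\theta}$. Condition 2.2 gives, for some $c>0$,
$$\|\hat\theta-\theta\|_\infty\le\bar\eta\lesssim\varepsilon^{1/2+c},\qquad\|\hat A-A\|_\infty\lesssim\varepsilon^{1/2+c}.\tag{3.2}$$
By interpolation $\hat\theta-\theta\to0$ in $C^1$, so $V(\hat f)-V(f)\to0$.

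Let $\hat\phi=\phi[\hat\theta,\hat A]$, with inner scale $\bar\eta$ and outer scale $b=\varepsilon^{1/(\alpha+1)}$. Define
$$\hat\Psi=\Psi(\hat\theta)+\langle Y_2,I_aQ\hat\phi\rangle .\tag{3.3}$$
Given $Y_1$, the error $\hat\Psi-\Psi$ is Gaussian. Since $\log(b/\bar\eta)/L\to\kappa$, Theorem 2.1c shows that its variance is $\sigma^2(V(\hat f)/\kappa+o(1))$. Its mean is
$$\mathsf b=\Psi(\hat\theta)+\langle f+Rf,\hat\phi\rangle-\Psi(\theta).$$
When (3.2) holds, $\hat\phi=\hat A$ between the two edges. Therefore
$$\mathsf b=\langle u+Rf+J1_{D_{\hat\theta}},\hat\phi\rangle+\int_\Sigma\int_{\hat\theta(y)}^{\theta(y)}(J\hat A-\psi)\,dr\,dy.\tag{3.4}$$

The second term is $O(\varepsilon^{1+2c})$ by (3.2). In the first, expand $u+Rf$ and $J$ in $r$ about $\hat\theta(y)$. By (3.1) the scale $\tau$ contributes $O(\tau^{\alpha+1})$, so the term is $O(b^{\alpha+1}/L)=O(\varepsilon/L)$. Thus $\mathsf b=o(\sigma)$. On the exceptional event $\mathsf b=O(1)$, which contributes $o(\sigma^2)$ to the risk. All bounds are uniform over $\mathcal F$. ∎

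### 3.2. Hidden ripples and a change of measure

**Lemma 3.2.** *Let $p_1,p_2$ be probability densities on $\mathbb R$, bounded by $1/l_1$, with $\int|r-r_0|p_i(r)dr\le l_2$ for some $r_0$. Then*
$$\|p_1\|^2_{H^{-1/2}}\lesssim1+\log_+(1/l_1),\qquad\|p_1-p_2\|^2_{H^{-1/2}}\lesssim1+\log_+(l_2/l_1).$$

*Proof.* We have $|\hat p_i|\le1$ and $|\hat p_1(\varsigma)-\hat p_2(\varsigma)|\le2l_2|\varsigma|$. By Plancherel's theorem, $\int_{|\varsigma|>1/l_1}|\hat p_i|^2|\varsigma|^{-1}d\varsigma\le2\pi$. Split the Fourier integrals at $1/l_1$ and $1/l_2$. ∎

We also use that multiplication by a bounded Lipschitz function is bounded on $H^{-1/2}(\mathbb R)$.

**Lemma 3.3.** *Let $\mathcal T$ be a contraction between separable Hilbert spaces. Let $(s_j,d_j)$ be finitely many independent pairs of random vectors in its domain. Suppose the $j$-th pair lies in a subspace $\mathcal K_j$, and the $\mathcal K_j$ are mutually orthogonal. If $Ed_j=0$ and $\|s_j\|^2,\|d_j\|^2\le\lambda\le1$, then*
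$$\Big\|\mathcal L\Big(\mathcal T\sum(s_j+d_j)+\mathbb W\Big)-\mathcal L\Big(\mathcal T\sum s_j+\mathbb W\Big)\Big\|_{TV}^2\lesssim\lambda\sum E\|d_j\|^2 .$$

*Proof.* Given $x$ observed in white noise, apply $\mathcal T$ and add independent noise of covariance $1-\mathcal T\mathcal T^*$. The result has the law of $\mathcal Tx+\mathbb W$. So we may assume $\mathcal T=1$. Both laws are then products over $j$, and it suffices to bound the squared Hellinger distance of one factor by $C\lambda E\|d\|^2$.

Translate both laws so that $Es=0$. Now $\|s\|\le2\sqrt\lambda$ and $\|s+d\|\le3\sqrt\lambda$. Let $p,q$ be the densities of $s+d+\mathbb W$ and $s+\mathbb W$ relative to $\mathbb W$. Jensen's inequality gives $q\ge e^{-2\lambda}$, so the squared Hellinger distance is at most $e^2E(p-q)^2$. By the Wiener chaos expansion,
$$E(p-q)^2=\sum_{n\ge1}\frac{\|E(s+d)^{\otimes n}-Es^{\otimes n}\|^2}{n!}\le E\|d\|^2\sum_{n\ge2}\frac{n^2(9\lambda)^{n-1}}{n!}\lesssim\lambda E\|d\|^2.$$
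The term $n=1$ vanishes because $Ed=0$. ∎

**The ripples.** Put
$$k=\varepsilon^{-2/(2s+m)},\qquad\eta=k^{-s}L^{-s-m-2}.$$
Choose $O(k^m)$ disjoint coordinate cubes of side $1/k$ that cover $\Sigma$ up to measure $O(1/k)$. In the $j$-th cube take a cutoff $0\le\beta_j\le1$ with $|\partial^n\beta_j|\lesssim(kL)^n$, so that $\sum\beta_j=1$ outside a set of measure $O(1/L)$. Let
$$\zeta=\eta\sum_j\xi_j\beta_j,$$
where the $\xi_j$ are independent standard normal variables conditioned on $|\xi_j|\le L$. Interpolating between integer orders gives
$$\|\zeta\|_{C^s}\lesssim L^{-1},\qquad\Big\|\eta\sum c_j\beta_j\Big\|^2_{H^{s+m/2}}\lesssim L^{-1}\sum c_j^2 .\tag{3.5}$$

For a *base image* $f=(\theta,u,J)$, let $\bar E_f$ denote expectation when the true image is $(\theta+\zeta,u,J)$. Under $\bar E_f$, the symbol $\Psi$ means $\Psi(\theta+\zeta)$. Auxiliary randomisation is counted as part of $Y$.

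Mollifying $e_b=e_b[A]$ at scale $b$, in charts, gives a smooth function $\tilde e_b$ with
$$\|\tilde e_b-e_b\|_{H^{-1/2}}\lesssim1,\qquad\|\tilde e_b\|_{C^\alpha}\lesssim b^{-\alpha-1},\qquad\|\tilde e_b\|_{H^{\alpha+d/2}}\lesssim b^{-\alpha-(d+1)/2}.\tag{3.6}$$
This follows from $\|e_b\|_\infty\lesssim b^{-1}$ and $\|e_b\|_{L^2}\lesssim b^{-1/2}$, so the constants depend on the image only through $\|A\|_\infty$.

**Proposition 3.4.** *Fix $h\in C^\infty(\Sigma)$ and $t\in\mathbb R$. Let $b\to0$ with $\log(b/\eta)/L\to\kappa_*>0$. For a base image $f$ write $e_\tau=e_\tau[hJ_\theta]$. Let $\tilde e$ be any function supported in $K$ with $\|\tilde e-e_b\|_{H^{-1/2}}\le B$. Put*
$$f^t=(\theta+t\sigma h,\ u-t\sigma\tilde e,\ J),\qquad w=L^{-1/2}I_a(e_\eta-e_b),\qquad Z_h=\mathbb W(w).$$
*Then $\|w\|^2=\kappa_*\mathcal I_f(h)+o(1)$ and*
$$\bar E_{f^t}H(Y,\Psi/\sigma)=\bar E_f\Big[H(Y,\Psi/\sigma+t\dot\Psi_fh)\,e^{tZ_h-t^2\|w\|^2/2}\Big]+o(1).\tag{3.7}$$
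*For fixed $s'>1$, the errors are uniform over base images with $|\theta|\le1$ and $\|\theta\|_{C^{s'}},\|J\|_{C^1}\le B$. They are also uniform over measurable $H$ that are bounded by $1$ and $1$-Lipschitz in the second argument.*

*Proof.* The first claim is Theorem 2.1c. For the second let $\delta=t\sigma\ne0$, and note that $|\delta|\ll\eta$. Write
$$S=J(1_{D_{\theta+\zeta}}-1_{D_\theta}),\qquad G=J(1_{D_{\theta+\zeta+\delta h}}-1_{D_{\theta+\zeta}}).$$
The true image is $f+S$ under $\bar E_f$, and $f+S+G-\delta\tilde e$ under $\bar E_{f^t}$.

*Step 1: $G$ can be replaced by its mean.* Let $s_j$ and $d_j$ be the restrictions of $S$ and $G-EG$ to the part of $K$ above the $j$-th cube. They depend only on $\xi_j$, and they sum to $S$ and $G-EG$. Functions above different cubes are orthogonal for $\|\cdot\|_*$. By Lemma 3.2,
$$\|s_j\|_*^2\lesssim k^{-m}\eta^2L^3=o(\varepsilon^2),\qquad\|d_j\|_*^2\lesssim k^{-m}\delta^2L\lesssim k^{-m}\varepsilon^2 .$$
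By Theorem 2.1b, a constant multiple of $I_a$ is a contraction for $\|\cdot\|_*$. After rescaling by $\varepsilon$, Lemma 3.3 applies with $\lambda=o(1)$ and $\sum E\|d_j\|^2=O(1)$. So replacing $G$ by $EG$ changes the law of $Y$ by $o(1)$ in total variation.

*Step 2: the mean is a layer of width $\eta$.* We have $EG=\delta hJp_y(r)$. Here $p_y$ is the density of $\theta(y)+\zeta(y)+\delta h(y)\upsilon$, with $\upsilon$ independent and uniform on $[0,1]$. Compare $p_y$ with $\eta^{-1}\chi_0((r-\theta)/\eta)$ using Lemma 3.2. After multiplication by $h(y)$, the squared $H^{-1/2}$ distance is $O(1)$ where $\sum\beta_j=1$, and $O(L)$ on the remaining set of measure $O(1/L)$. Also, $Je_\eta[h]-e_\eta[hJ_\theta]$ is bounded. Hence $\|EG-\delta e_\eta\|_*\lesssim|\delta|$, and
$$\|I_a(EG-\delta\tilde e)-t\varepsilon w\|\lesssim|\delta|=o(\varepsilon).$$
So the law of $Y$ under $\bar E_{f^t}$ is within $o(1)$ of the law of $Y+t\varepsilon w$ under $\bar E_f$.

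*Step 3: $\Psi$ is almost constant in the ripples.* Under either law, $\Psi$ is a constant plus a sum of $O(k^m)$ independent terms of size $O(\eta|\xi_j|k^{-m})$. Its variance is therefore $O(\eta^2k^{-m})=o(\sigma^2)$. The two means differ by $\del�ta\dot\Psi_fh+o(\sigma)$.

Now replace $\Psi$ by its mean, apply Step 2 and the Cameron–Martin formula, and restore $\Psi$. The last operation is allowed because the exponential has mean one and is independent of $\zeta$. This gives (3.7). ∎

### 3.3. Proof of Theorem 2.3b

Fix $h\in C^\infty(\Sigma)$, $h\neq0$, and let $b=L\varepsilon^{1/(\alpha+1)}$, so that $\kappa_*=\kappa$. Let $\tilde e$ be the function $\tilde e_b$ built from $f_0$ and $h$. Consider the base images
$$f_\vartheta=(\theta_0+\vartheta h,\ u_0-\vartheta\tilde e,\ J_0),\qquad\vartheta\ \text{uniform on }[-\varepsilon,\varepsilon].$$
By (3.5) and (3.6), the corresponding true images lie in $\mathcal O$ for small $\varepsilon$. The functions $e_b$ built from $f_0$ and from $f_\vartheta$ differ by $O(\varepsilon b^{-3/2})=o(1)$ in $L^2$. So Proposition 3.4 applies to $f_\vartheta$ with this $\tilde e$, and $f_\vartheta^t=f_{\vartheta+t\sigma}$. Since $\sigma=o(\varepsilon)$, this shift changes the law of $\vartheta$ by $o(1)$ in total variation.

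Take any sequence of estimators and let $X_\varepsilon=(\Psi-\hat\Psi)/\sigma$. Average over $\vartheta$. Every sequence $\varepsilon\to0$ has a subsequence along which $(X_\varepsilon,Z_h)$ converges in law to some $(X,Z)$ in $[-\infty,\infty]\times\mathbb R$. Put $c=\dot\Psi_{f_0}h$ and $v=\kappa\mathcal I_{f_0}(h)$. Then $Z\sim\mathcal N(0,v)$, and (3.7) gives
$$E\varphi(X)=E\varphi(X+tc)\,e^{tZ-t^2v/2}\qquad(t\in\mathbb R)$$
for compactly supported Lipschitz $\varphi$. The identity therefore holds for all bounded Borel $\varphi$ that vanish at $\pm\infty$.

Take $\varphi(x)=e^{i\lambda x}$ on $\mathbb R$. The right side is entire in $t$, and at $t=i\lambda c/v$ we obtain
$$E[e^{i\lambda X};|X|<\infty]=e^{-\lambda^2c^2/2v}\,E[e^{i\lambda(X+cZ/v)};|X|<\infty].$$
So the law of $X$ on $\mathbb R$ is the convolution of $\mathcal N(0,c^2/v)$ with a sub-probability measure. Set $\ell(\pm\infty)=\sup\ell$. Anderson's lemma gives $E\ell(X)\ge\int\ell\,d\mathcal N(0,c^2/v)$. The maximal risk dominates the average risk, whose lower limit is at least $E\ell(X)$. By (2.1), the supremum of $c^2/v$ over smooth $h$ is $V(f_0)/\kappa$. ∎

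### 3.4. Proof of Theorem 2.5

In this section $b=\varepsilon^{2/(2\alpha+d+1)}$.

*Step 1: an estimator with variance $V/\kappa_\Pi$.* Choose $s'<s$ and $\alpha'<\alpha$ that satisfy Condition 2.2, with $b^{\alpha'}\le\varepsilon^{1/2}$. Use the estimator (3.3) for the class $\mathcal F(s',\alpha',B)$, but with the present outer scale $b$. We claim that $\mathsf b=o_{\mathbb P}(\sigma)$ on the event that $f$ lies in this class.

Only the first term of (3.4) needs a new argument. The functions $Rf$ and $J$ are smooth, so by (3.1) they contribute $O_{\mathbb P}(b^{\alpha+d})=o_{\mathbb P}(\sigma)$. For $u$, put
$$F(y,t)=\int u(y,t+r)\Lambda(r)\,dr.$$
By (3.1), $|F|+|\partial_tF|\lesssim b^{\alpha'}$. Hence (3.2) gives
$$|\langle u,\hat\phi-\phi[\theta,A]\rangle|\lesssim b^{\alpha'}\varepsilon^{1/2+c}=o(\sigma).$$
The function $\phi[\theta,A]$ is independent of $u$. So, given $(\theta,J)$, its pairing with $u$ is centred Gaussian, with standard deviation of order at most
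$$\|\phi[\theta,A]\|_{H^{-\alpha-d/2}}\lesssim\|A\|_\infty\,b^{\alpha+(d+1)/2}/L=\|A\|_\infty\,\varepsilon/L .$$
Here we bounded the norm by the corresponding norm in $r$ alone, and used (3.1). This proves the claim.

Now let $s'\uparrow s$ and $B\uparrow\infty$ slowly enough as $\varepsilon\to0$. We obtain estimators of the form (3.3) such that, in $\mathbb P$-probability,
$$\frac{\mathsf b}\sigma\to0,\qquad L\|I_aQ\hat\phi\|^2\to\frac{V(f)}{\kappa_\Pi},\qquad V(\hat f)\to V(f),\qquad\|\hat A-A\|_\infty\to0.\tag{3.8}$$
Moreover $\mathbb P(\|\hat\theta-\theta\|_\infty\le\bar\eta)\to1$ and $\log(b/\bar\eta)/L\to\kappa_\Pi$. In particular
$$X_\varepsilon:=\frac{\Psi-\hat\Psi}\sigma=\sqrt{V(f)/\kappa_\Pi}\;N_\varepsilon+o_{\mathbb P}(1),\tag{3.9}$$
where $N_\varepsilon$ is exactly standard normal given $f$.

*Step 2: the prior contains the ripples.* Ignore for the moment the conditioning on $\|\theta\|_\infty<1$. By (3.5), the covariance of $\eta\sum\xi_j\beta_j$, with unconditioned normal $\xi_j$, is at most half the covariance of $\theta$. So $\theta$ is the sum of these ripples and an independent Gaussian field $\theta_*$, whose RKHS norm is within a factor $\sqrt2$ of that of $\theta$. Conditioning on $|\xi_j|\le L$ changes all laws by $O(k^me^{-L^2/2})=o(1)$.

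Take $f_*=(\theta_*,u,J)$ as base image, with $\tilde e=\tilde e_b$. Then $\kappa_*=\kappa_\Pi$. By (3.6), $t\sigma\tilde e$ has norm $O_{\mathbb P}(\sigma/\varepsilon)=o_{\mathbb P}(1)$ in the RKHS of $u$, and it depends only on $(\theta_*,J)$. Also $t\sigma h\to0$ in the RKHS of $\theta_*$. Apply the Cameron–Martin theorem first to $u$ and then to $\theta_*$. It shows that the laws of $f_*$ and $f_*^t$ are $o(1)$ apart in total variation.

The images $f$, $f_*$ and $f_*^t$ differ by $o_{\mathbb P}(1)$ in $\mathbb B=C^1(\Sigma)\times C(M)\times C(M)$. The norms that control the error in Proposition 3.4 are tight. Integrating (3.7) therefore gives
$$\mathbb EH(Y,\Psi/\sigma,f)=\mathbb E\Big[H(Y,\Psi/\sigma+t\dot\Psi_fh,f)\,e^{tZ_h-t^2\|w\|^2/2}\Big]+o(1).\tag{3.10}$$
This holds for any sequence of functions $H$ that are uniformly bounded, uniformly Lipschitz in their last two arguments, and zero when $\|\theta\|_\infty>1-c$, for a fixed $c>0$. Sets of images of small probability contribute little to the right side, because the exponential has conditional mean one. For such $H$, conditioning on $\|\theta\|_\infty<1$ multiplies both sides by the same constant. So (3.10) holds under $\mathbb P$.

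*Step 3: $X_\varepsilon$ is asymptotically independent of the data.* Let $F_\varepsilon$ be any functions of $(Y,\mathbb W')$ with $|F_\varepsilon|\le1$. Let $h$ range over a countable subset of $C^\infty(\Sigma)$ that is dense in $L^2$. Along a subsequence, $(F_\varepsilon,X_\varepsilon,(Z_h)_h,f)$ converges in law, and we write $(F,X,(Z_h)_h,f)$ for the limit. Let $E^f$ denote conditional expectation given $f$ in the limit. Under $E^f$,
$$X\sim\mathcal N(0,V/\kappa_\Pi),\qquad Z_h\sim\mathcal N(0,\kappa_\Pi\mathcal I_f(h)).$$

Apply (3.10) to products of $F_\varepsilon^i$ (for $i=0,1$), a function of $X_\varepsilon$ and a function of $f$. The exponentials converge in law and have mean one, as does their limit, so they are uniformly integrable. For almost every $f$ we obtain
$$E^f[F^i\varphi(X)]=E^f\Big[F^i\varphi(X+t\dot\Psi_fh)\,e^{tZ_h-t^2\kappa_\Pi\mathcal I_f(h)/2}\Big]\tag{3.11}$$
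for all $h$ in the countable set, all rational $t$ and all bounded Borel $\varphi$.

By integrability, (3.11) also holds for $\varphi(x)=x$. Take $i=0$ and differentiate at $t=0$ to get $E^f[XZ_h]=-\dot\Psi_fh$. With $h_f=\psi_\theta/(J_\theta^2\iota_\theta)$, it follows that
$$E^f(X+Z_h/\kappa_\Pi)^2=\frac{V-2\dot\Psi_fh+\mathcal I_f(h)}{\kappa_\Pi}=\frac{\mathcal I_f(h-h_f)}{\kappa_\Pi}.$$
So $Z_h\to-\kappa_\Pi X$ as $h\to h_f$ in $L^2$. Pass to this limit in (3.11), with $i=1$ and $\varphi=1$:
$$E^f[Fe^{-t\kappa_\Pi X}]=E^f[F]\,e^{t^2\kappa_\Pi V/2}.$$
By uniqueness of Laplace transforms, $E^f[F\varphi(X)]=E^f[F]\,n_\varphi(V(f))$, where $n_\varphi(V)=\int\varphi\,d\mathcal N(0,V/\kappa_\Pi)$.

The subsequence was arbitrary, and $V(\hat f)\to V(f)$. Hence, for every bounded Lipschitz $\varphi$,
$$\mathbb E\big[F_\varepsilon\big(\varphi(X_\varepsilon)-n_\varphi(V(\hat f))\big)\big]\to0 .$$
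Choose $F_\varepsilon$ to be the sign of $\mathbb E[\varphi(X_\varepsilon)\mid Y,\mathbb W']-n_\varphi(V(\hat f))$. This difference then tends to zero in $L^1(\mathbb P)$.

Since $\mathbb W'$ is independent of $(f,Y)$, the law of $f$ given $(Y,\mathbb W')$ is the posterior. Letting $\varphi$ range over a countable convergence-determining family proves the first assertion of the theorem, with centring $\hat\Psi$. The posterior quantiles converge as well, so
$$\bar\Psi=\hat\Psi+o_{\mathbb P}(\sigma),\qquad C_\varepsilon\ \text{has endpoints}\ \ \hat\Psi\pm z_\gamma\sigma\sqrt{V(f)/\kappa_\Pi}+o_{\mathbb P}(\sigma).\tag{3.12}$$
Thus $\bar\Psi$ may replace $\hat\Psi$. The frequentist assertions follow from (3.9), (3.12) and Fubini's theorem. ∎

### 3.5. Proof of Theorem 2.6

Keep the notation of Section 3.4. Let $b'=\varepsilon^{1/(\alpha+1)}$, so that $\bar\eta\ll b'\ll b$. Put $\rho_\varepsilon=\sigma\tilde e_{b'}[1]$, a smooth function that depends only on $\theta$. By (3.6), Theorem 2.1b and Lemma 3.2,
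$$\|\rho_\varepsilon\|_{C^\alpha}\le CL^{-1/2},\qquad\|I_a\rho_\varepsilon\|\le C\varepsilon,$$
with a deterministic constant $C$.

We compute the effect of $\rho_\varepsilon$ on the estimator. By (3.6) and (3.8), replacing $\tilde e_{b'}$ by $e_{b'}$ changes $\langle I_a\tilde e_{b'},I_aQ\hat\phi\rangle$ by $O_{\mathbb P}(L^{-1/2})$. The term $\langle Re_{b'},\hat\phi\rangle$ is $O_{\mathbb P}(b)$. For $|t|\le b$,
$$\Lambda(t)=\frac{\log\big(b/\max(|t|,\bar\eta)\big)+O(1)}{\log(b/\bar\eta)}.$$
Integrating against $e_{b'}$ and using $\log(b/b')=(\kappa_\Pi-\kappa)L$, we get
$$\sigma^{-1}\langle I_a\rho_\varepsilon,I_aQ\hat\phi\rangle\to c(f):=\Big(1-\frac\kappa{\kappa_\Pi}\Big)\int_\Sigma A\,dy>0\tag{3.13}$$
in $\mathbb P$-probability.

Now let $f$ have any law $\Pi'\ll\Pi$, and generate the data from $f+t\rho_\varepsilon$. The joint law of $(f,Y,\mathbb W')$ is contiguous to its law under $\mathbb P$, so (3.8), (3.12) and (3.13) remain valid. Consequently
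$$\frac{\hat\Psi-\Psi}\sigma=t\,c(f)+\sqrt{V(f)/\kappa_\Pi}\;N_\varepsilon'+o_P(1),$$
with $N'_\varepsilon$ standard normal given $f$. By (3.12), the average coverage of $C_\varepsilon$ is arbitrarily small if we first take $t$ large and then $\varepsilon$ small.

Fix $\varepsilon_0>0$, and choose $(t_n,\varepsilon_n)$ inductively, with $\varepsilon_n\downarrow0$. Put $f_n=f+\sum_{i\le n}t_i\rho_{\varepsilon_i}$, where $f\sim\Pi$. By the Cameron–Martin theorem applied given $\theta$, the law of $f_{n-1}$ is absolutely continuous with respect to $\Pi$. So we can arrange that $t_n\|\rho_{\varepsilon_n}\|_{C^\alpha}\le2^{-n}\varepsilon_{n-1}$ and that the average coverage under $f_n$ at noise level $\varepsilon_n$ is at most $2^{-n}$.

Then $u'=\sum t_n\rho_{\varepsilon_n}$ satisfies $\|u'\|_{C^\alpha}\le\varepsilon_0$. At noise level $\varepsilon_n$, the data laws under $f+u'$ and $f_n$ are $O(2^{-n})$ apart in total variation. The coverages under $f+u'$ along $(\varepsilon_n)$ therefore have summable expectations, and tend to zero almost surely. ∎

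## 4. Proofs for Section 2.1

### 4.1. The information operator

Let $N=I_a^*I_a$. By Santaló's formula, for $x$ in the interior of $M$,
$$NF(x)=\int_{S_xM}\int w_a(x,v)\,w_a(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))\,F(\gamma_{x,v}(t))\,dt\,dv ,$$
where the inner integral runs over the whole geodesic. The map $\exp_x$ is a diffeomorphism, and geodesics through interior points meet $\partial M$ transversally. Hence the kernel of $N$ is smooth off the diagonal in $M^{\rm int}\times M$.

We use the following known fact ([7, Section 4], [6, Lemma B.1]; see also [17, Section 4]). In $M^{\rm int}$, $N$ is a classical pseudodifferential operator of order $-1$ with principal symbol
$$p(x,\xi)=\frac{2\pi}{|\xi|_g}\int_{\{v\in S_xM:\ \xi(v)=0\}}w_a(x,v)^2\,dv .$$
This symbol is positive and even in $\xi$. On $\Gamma_\theta$ we have $p(x,\nu_\theta)=\pi\iota_\theta$.

### 4.2. The energy of a multiscale profile

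For real $\varphi\in C_c^\infty(\mathbb R)$ put
$$\Phi_\tau=A(y)\,\varphi\big((r-\theta(y))/\tau\big),\qquad\Phi=\int_\eta^b\Phi_\tau\,\frac{d\tau}\tau .$$

**Lemma 4.1.** *Let $P$ be a classical pseudodifferential operator of order $1$ near $K$, with real, even principal symbol $q$. With the uniformity stated in Theorem 2.1c,*
$$\frac{\langle P\Phi,\Phi\rangle}{\log(b/\eta)}\to\frac1\pi\Big|\int_0^\infty\hat\varphi(\varsigma)\,d\varsigma\Big|^2\int_\Sigma A^2\,q\big((y,\theta(y)),\nu_\theta\big)\,dy .$$

*Proof.* We have $\|\Phi_\tau\|_{L^2}\lesssim\tau^{1/2}$ and $\|\Phi_\tau\|_{H^1}\lesssim\tau^{-1/2}$. Both $P$ and $P^*$ map $H^1$ to $L^2$, so
$$|\langle P\Phi_\tau,\Phi_{\lambda\tau}\rangle|\lesssim\min(\lambda,\lambda^{-1})^{1/2}.\tag{4.1}$$
We claim that, as $\tau\to0$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$,
$$\langle P\Phi_\tau,\Phi_{\lambda\tau}\rangle\to\big\langle|D|\varphi,\varphi(\cdot/\lambda)\big\rangle_{L^2(\mathbb R)}\int_\Sigma A^2q(\nu_\theta)\,dy.\tag{4.2}$$

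By a partition of unity on $\Sigma$ and pseudolocality, we may work in one chart. There $P=\sum_iP_i\partial_i+P_0$, where $P_0$ is bounded on $L^2$ and $P_i$ has the odd symbol $-\sqrt{-1}\,\xi_iq(x,\xi)/|\xi|^2$. Thus $P_i$ is a singular integral operator whose kernel $k_i(x,z)$ is odd and homogeneous of degree $-d$ in $z$ [5]. The operator $P_0$ and the terms in which $\partial_i$ falls on $A$ contribute $O(\tau)$ to (4.2).

At $x=(y,\theta(y)+\tau t)$, the remaining part of $P\Phi_\tau$ is $\tau^{-1}$ times
$$\sum_i{\rm p.v.}\!\int k_i(x,z)\,(A\nu_{\theta,i})(y-\tau z')\,\varphi'\Big(t-z_r+\frac{\theta(y)-\theta(y-\tau z')}\tau\Big)\,dz,$$
where $z=(z',z_r)$. Only bounded $t$ matter. The factor multiplying $k_i$ is uniformly Hölder continuous in $z$, because $s>1$. It converges locally uniformly to $(A\nu_{\theta,i})(y)\,\varphi'(t-\nu_\theta\cdot z)$. For each $z'$ it is supported in a $z_r$-interval of bounded length, on which $|z_r|\lesssim1+|z'|$. Since $z'\in\mathbb R^{d-1}$, the region $|z|>\Theta$ contributes $O(1/\Theta)$.

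The integral therefore converges, uniformly, to its version with frozen coefficients. This is $A(y)$ times the multiplier $q((y,\theta(y)),D)$ applied to the plane profile $\varphi(\nu_\theta\cdot z)$. By evenness and homogeneity it equals $A(y)q(\nu_\theta)(|D|\varphi)(t)$. Pairing with $\Phi_{\lambda\tau}$ and using $dr=\tau\,dt$ proves (4.2).

Finally,
$$\langle P\Phi,\Phi\rangle=\int_\eta^b\frac{d\tau}\tau\int_{\eta/\tau}^{b/\tau}\langle P\Phi_\tau,\Phi_{\lambda\tau}\rangle\frac{d\lambda}\lambda .$$
By (4.1) the inner integral is bounded. For $\tau\in[\Theta\eta,b/\Theta]$ it equals the integral of the limit in (4.2) over $0<\lambda<\infty$, up to $O(\Theta^{-1/2})+o(1)$. Plancherel's theorem gives
$$\int_0^\infty\big\langle|D|\varphi,\varphi(\cdot/\lambda)\big\rangle\frac{d\lambda}\lambda=\frac1{2\pi}\int|\varsigma|\,\hat\varphi(\varsigma)\int_0^\infty\overline{\hat\varphi(\lambda\varsigma)}\,d\lambda\,d\varsigma=\frac1\pi\Big|\int_0^\infty\hat\varphi\Big|^2 .$$
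Divide by $\log(b/\eta)$, pass to the limit, and then let $\Theta\to\infty$. ∎

### 4.3. Proof of Theorem 2.1

a) Let $Q$ be a real, properly supported parametrix of $N$ in $M^{\rm int}$, and put $R=Q^*N-1$. The kernel of $R$ is smooth on $K\times M$, and the identity in a) follows. The operator $Q^*NQ$ has order $1$, and $\|I_aQ\phi\|^2=\langle Q^*NQ\phi,\phi\rangle$. This gives the norm bound.

b) The first inequality holds because $N$ has order $-1$. The second is dual to $\int_\Sigma\|\phi(y,\cdot)\|^2_{H^{1/2}}dy\lesssim\|\phi\|^2_{H^{1/2}}$.

c) For the second limit, apply Lemma 4.1 with $P=Q^*NQ$ and $\varphi=\chi$. Then $q(\nu_\theta)=1/(\pi\iota_\theta)$, and $\int_0^\infty\hat\chi=\pi\chi(0)=\pi$ because $\chi$ is even.

For the first limit take $\varphi(t)=t\chi_0(t)$. Then $-\tau\partial_\tau e_\tau=\partial_r\Phi_\tau$, so $e_\eta-e_b=\partial_r\Phi$. Apply Lemma 4.1 with $P=-\partial_rN\partial_r$. Here $q(\nu_\theta)=\pi\iota_\theta$, and $|\int_0^\infty\hat\varphi|=\hat\chi_0(0)=1$.

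d) On the line over $y$, the function $f_h-f$ is $\sigma hJ$ times the uniform density on an interval of length $\sigma|h(y)|$ with an endpoint at $\theta(y)$. Since $h^2|\log|h||$ is bounded, Lemma 3.2 gives
$$\|f_h-f-\sigma e_\sigma[hJ_\theta]\|_*\lesssim\sigma .$$
Put $w_h=L^{-1/2}I_ae_\sigma[hJ_\theta]$. By b), $\varepsilon^{-1}I_a(f_h-f)=w_h+o(1)$. Apply c) with $\eta=\sigma$ and $b=1/L$. Since $\|e_b\|_*^2\lesssim\log L$ by Lemma 3.2, we get $\|w_h\|^2\to\mathcal I_f(h)$. The Cameron–Martin formula completes the proof. ∎
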